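\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\I}{\mathbf I}
\newcommand{\F}{\mathcal F}

\title{Instability of maximum-size matching with queue-length tie-breaking,
and a counterexample to the MWM-$0^+$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an input-queued switch which serves a maximum-size matching in
every time slot and breaks ties in favour of long queues. The best-known
policy of this kind is MWM-$0^+$, proposed by Shah and Wischik as the limit
of MaxWeight-$\alpha$ as $\alpha\downarrow0$ and conjectured to be throughput
optimal. We show that it is not.

We first prove a deterministic growth theorem for a cyclic system of queues.
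We then embed this system in a switch with admissible traffic whose arrival
matrices are $0$--$1$ valued and i.i.d.\ in time, with dependent entries. The
backlog tends to infinity almost surely under MWM-$0^+$, and also when ties
are broken by any other strictly increasing weight of the queue lengths. For
the same traffic, the stationary backlog of MaxWeight-$\alpha$ tends to
infinity as $\alpha\downarrow0$.
\end{abstract}

\section{Introduction}

We show that a preference for long queues cannot make maximum-size matching
throughput optimal. The model is the $N\times N$ input-queued switch. It has
$N$ input ports, $N$ output ports and one queue for each input--output pair,
so the queues are the edges of a complete bipartite graph. In slot
$t=1,2,\ldots$ a matrix $A(t)$ of packets arrives. The scheduler sees
$Q^+(t)=Q(t-1)+A(t)$, chooses a matching of non-empty queues and removes one
packet from each of them, which leaves the state $Q(t)$. We write $|Q|$ for
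the total number of packets. The traffic is \emph{admissible} if the arrival
rate at every port is less than one. A policy is \emph{throughput optimal} if
it keeps the switch stable under all admissible traffic.

Serving a matching of maximum total queue length is throughput optimal
\cite{TE,MMAW,DP}. So is the policy MaxWeight-$\alpha$, which maximises the
sum of the $\alpha$th powers of the queue lengths, for any $\alpha>0$ (see
\cite{KM,SW12}). Keslassy and McKeown \cite{KM} conjectured from simulations
that its delay decreases as $\alpha$ decreases. Shah and Wischik \cite{SW06}
proposed the limiting policy MWM-$0^+$, called MSMW-log in \cite{SW12}: among
the matchings of maximum size, serve one that maximises the sum of the
logarithms of the queue lengths. This policy was conjectured to be throughput
optimal; see \cite{SW06} and \cite[Section~1.2]{GSS}. As far as we know, the
question has remained open.

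Earlier results show that the tie-breaking rule is decisive. With random
tie-breaking, maximum-size matching can be unstable \cite{MMAW}, for every
$N\ge2$ \cite{KZM}. If ties are broken by the total backlog of the
\emph{ports} served, the policy is throughput optimal \cite{MM}, for all
arrivals that obey the strong law of large numbers \cite{GSS}. We treat rules
based on the lengths of the \emph{queues} served.

Say that a matching $M'$ \emph{dominates} a matching $M$ in slot $t$ if there
is a bijection $\phi:M\to M'$ with $Q^+_{\phi(e)}(t)\ge Q^+_e(t)$ for all
$e\in M$, and at least one of these inequalities is strict. Call a policy
\emph{size-first} if it always chooses a maximum-size matching of non-empty
queues that is not dominated. Subject to this, it may be randomised and may
depend on the whole past. Breaking ties by maximising
$\sum_{e\in M}f(Q_e^+(t))$ gives a size-first policy for every strictly
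increasing $f$, and MWM-$0^+$ is the case $f=\log$.

Our main result provides, for every $N\ge1200$, one admissible i.i.d.\
sequence of $0$--$1$ arrival matrices such that
\[
|Q(t)|\to\infty\quad\mbox{a.s.}
\]
for every size-first policy and every initial state. With positive
probability the growth is linear, so rate stability fails as well as positive
recurrence.

Arrivals to different queues in the same slot are dependent in our example.
This is allowed in the models of \cite{DP}, \cite{GSS} and
\cite[Section~2.3]{SW12}, and the throughput-optimal policies mentioned above
are stable under it. We do not decide whether MWM-$0^+$ is stable in the
special case of mutually independent Bernoulli streams. Nor do we address
the diffusion-limit conjecture \cite[Conjecture~8.5]{SW12}, which assumes a
complete loading condition.

The usual way to destabilise maximum-size matching \cite{MMAW,KZM} is to let
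simultaneous arrivals to short queues take service away from one long queue,
until a port of that queue idles too often. This cannot work here. If a
non-empty queue is longer than all queues adjacent to it, a size-first policy
serves both of its ports, since otherwise the matching could be enlarged or
improved by one exchange. A port can therefore accumulate work only while its
neighbours hold long queues of their own, and those queues have to be
replenished in turn.

Our construction has a fast and a slow component. The fast component consists
of short queues whose packets occasionally form a long augmenting path. The
path passes through one slow queue and tests whether it is empty. If so,
three other slow queues gain a packet each. A Lyapunov function shows that the
fast component is almost always ready for the next test. After averaging,
the slow queues satisfy, up to a small error, a Skorokhod problem with a
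cyclic reflection matrix. Its solution spirals outwards, and the spiral makes
three classes of ports replenish each other.

Diverging spirals in three-dimensional Skorokhod problems are due to Bernard
and El~Kharroubi \cite{BEK}; see also \cite{BDH}. Proving instability through
cycles of geometrically growing length is familiar from multiclass networks
\cite{RS}, and was done for single-hop random access in \cite{GBW}. What is
new here is the realisation of such a spiral by maximum-size matchings.

In Section~2 we prove a deterministic growth result for the slow component
(Theorem~\ref{th:growth}). In Section~3 we define the switch and verify the
conditions of that result. This gives the instability theorem
(Theorem~\ref{th:main}) and its consequence for MaxWeight-$\alpha$
(Corollary~\ref{cor:alpha}).

\section{Growth of a cyclic system of queues under averaged drift equations}

There is no randomness in this section.

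\subsection{The system and its synchronisation}

We use a bipartite graph $G$ made of four disjoint identical \emph{blocks}.
Its vertices are called \emph{hubs}. For each \emph{class} $i\in\mathbb Z_3$,
a block has input hubs $u(i,a)$ and output hubs $v(i,a)$, $a=1,\ldots,20$.
Whenever $i\ne j$, the hubs $u(i,a)$ and $v(j,b)$ of a block are joined by an
edge. This edge has \emph{colour} $i$ if $a+b$ is even, and colour $j$
otherwise.

Thus $G$ has $H=480$ hubs and $9600$ edges, with $800$ edges of each colour in
each block. The two ends of an edge belong to different classes. A hub of
class $i$ meets $20$ edges of colour $i$ and $10$ edges of each other colour.
The \emph{parents} of an edge of colour $i$ are the $2400$ edges of colour
$i+1$ in the other three blocks.

At each time $t=0,1,\ldots$, an edge $e$ has a \emph{length}
$q_e(t)\in\mathbb Z_+$ and a hub $w$ has a \emph{reserve}
$r_w(t)\in\mathbb Z_+$. The \emph{workload} of $w$ is
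\[
W_w(t)=r_w(t)+\sum_{e\ni w}q_e(t).
\]
Time $t$ is \emph{safe} if every edge $e$ has an end $w$ with
$r_w(t)>2q_e(t)+2$. Let $\sigma\le\infty$ be the first time that is not safe.

Fix $\rho\in(0,0.1]$, $\delta>0$ and an integer $z_0\ge4/\delta$. Put
\[
\theta(t)=\frac{\delta}{4}(z_0+\rho t)\ge1,\qquad
I_e(t)=\rho\sum_{s=0}^{t-1}\I\{q_e(s)=0\},
\]
and let $J_e(t)$ be the average of $I_f(t)$ over the parents $f$ of $e$. We
impose three conditions.

\medskip
$A1.$\quad $q_e(0)=z_0$ for the edges of colour $2$, $q_e(0)=0$ for the other
edges, and $r_w(0)=20z_0$ for all hubs.

\medskip
$A2.$\quad $W_w(t)\ge W_w(s)-\theta(t)$ for all hubs $w$ and all $s\le t$.

\medskip
$A3.$\quad For all edges $e$ and all finite $t\le\sigma$,
\begin{equation}\label{drift}
\bigl|\,q_e(t)-q_e(0)+10\rho t-10I_e(t)-21J_e(t)\,\bigr|\le\theta(t).
\end{equation}

In words, a non-empty edge is drained at rate $10\rho$, and every edge is
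filled at rate $21\rho$ times the fraction of its parents that are empty.
This is assumed only as long as the reserves have been large enough. We first
show that edges of one colour move together.

\begin{lemma}\label{lem:sync}
Under Conditions A1 and A3, if $e$ and $f$ have the same colour and
$t\le\sigma$, then $|q_e(t)-q_f(t)|\le19\,\theta(t)$.
\end{lemma}

\noindent{\sc Proof.}
Let $\Delta$ be the maximum of $|I_e(s)-I_f(s)|$ over $s\le t$ and over pairs
$e,f$ of the same colour. Such a pair shares at least two thirds of its
parents, so $|J_e(s)-J_f(s)|\le\Delta/3$ for $s\le t$.

Take such a pair and $s\le t$. If $I_e(s)=0$, then $I_e(s)-I_f(s)\le0$.
Otherwise let $s'$ be the last time before $s$ at which $q_e=0$. Then
$I_e(s)=I_e(s')+\rho$ and $I_f(s)\ge I_f(s')$. Since $q_e(0)=q_f(0)$,
inequality \eqref{drift} gives
\[
0\ge q_e(s')-q_f(s')\ge10\bigl(I_e(s')-I_f(s')\bigr)-7\Delta-2\theta(t).
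\]
Hence $\Delta\le0.7\Delta+0.2\,\theta(t)+\rho$. As $\rho\le0.1\,\theta(t)$,
we get $\Delta\le\theta(t)$. A second use of \eqref{drift} gives
$|q_e(t)-q_f(t)|\le17\Delta+2\theta(t)\le19\,\theta(t)$.
\qed

\subsection{The growth theorem}

\begin{theorem}\label{th:growth}
There is an absolute constant $\delta>0$ for which Conditions A1--A3 imply
that $\sigma=\infty$ and
\[
\sum_eq_e(t)\ge z_0+\rho t\qquad\mbox{for all }t\ge0 .
\]
\end{theorem}

\noindent{\sc Proof.}
All constants implied by $O(\cdot)$ are absolute, and $\delta$ is taken small
compared with them. Colours and classes are read modulo $3$. We construct
times $0=t_0<t_1<\cdots$ and numbers $z_j\ge z_0$ such that $t_j\le\sigma$,
$\rho t_j\le2z_j$, and the following holds at time $t_j$:
\begin{itemize}
\item[(a)] the lengths of colour $j-1$ lie in $[(1-19\delta)z_j,\,z_j]$, those
of colour $j$ are at most $21\delta z_j$, and those of colour $j+1$ are at
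most $19\delta z_j$;
\item[(b)] the hubs of classes $j-1$, $j+1$ and $j$ have workloads at least
$19.9z_j$, $18z_j$ and $16.3z_j$, respectively.
\end{itemize}
For $j=0$ this follows from A1. Assume it for some $j$ and write $z=z_j$.
Let $t_{j+1}\le\infty$ be the first time $t\ge t_j$ at which an edge of colour
$j-1$ is empty, and let
\[
t^*=\min\bigl\{t_{j+1},\ \sigma,\ t_j+\lfloor z/(5\rho)\rfloor\bigr\}.
\]
Consider $t\in[t_j,t^*]$. Then $\rho t\le2.2z$, so
$1\le\theta(t)\le\delta z$. Put $\tau=\rho(t-t_j)$,
$\widetilde I_e=I_e(t)-I_e(t_j)\in[0,\tau]$ and
$\widetilde J_e=J_e(t)-J_e(t_j)$. By \eqref{drift},
\begin{equation}\label{incr}
\bigl|\,q_e(t)-q_e(t_j)+10(\tau-\widetilde I_e)-21\widetilde J_e\,\bigr|
\le2\delta z .
\end{equation}

\emph{Step 1: the lengths.}
Edges of colour $j-1$ have $\widetilde I_e=0$. Therefore edges of colour
$j+1$ have $\widetilde J_e=0$. For them, \eqref{incr} and (a) give
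\begin{equation}\label{low}
q_e(t)\le21\delta z,\qquad \widetilde I_e=\tau+O(\delta z).
\end{equation}
It follows that an edge of colour $j$ has $\widetilde J_e=\tau+O(\delta z)$,
and hence
\[
q_e(t)=11\tau+10\widetilde I_e+O(\delta z).
\]
Such an edge can be empty only while $\tau=O(\delta z)$, so it has
$\widetilde I_e=O(\delta z)$ throughout the interval. Consequently edges of
colour $j-1$ have $\widetilde J_e=O(\delta z)$. With $x=10\tau/z$, we have
shown that
\begin{equation}\label{lengths}
\frac{q_e(t)}{z}=O(\delta)+
\begin{cases}
1-x&\mbox{for colour }j-1,\\
1.1x&\mbox{for colour }j,\\
0&\mbox{for colour }j+1.
\end{cases}
\end{equation}
Lengths are non-negative, so $x\le1+O(\delta)$. In particular,
$t^*<t_j+\lfloor z/(5\rho)\rfloor$.

\emph{Step 2: the reserves.}
By (b) and A2, the three workload bounds in (b) remain valid at time $t$ up to
a loss of $\delta z$. Subtract from them the lengths \eqref{lengths} of the
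$40$ edges at a hub. Up to an error $O(\delta)$, the ratio $r_w(t)/z$ is then
at least
\[
\begin{array}{rcll}
19.9-20(1-x)-11x&=&9x-0.1&\quad\mbox{for class }j-1,\\
16.3-10(1-x)-22x&=&6.3-12x&\quad\mbox{for class }j,\\
18-10(1-x)-11x&=&8-x&\quad\mbox{for class }j+1.
\end{array}
\]
The first expression is at least $2.6$ when $x\ge0.3$. The second is at least
$2.7$ when $x\le0.3$. The third exceeds $6$ throughout. So there are always
two classes in which all reserves are at least $(2.6-O(\delta))z$. Every edge
has an end in one of these classes, and has length at most
$(1.1+O(\delta))z$. Since $1\le\delta z$, time $t$ is safe. Thus
$t^*<\sigma$, and therefore $t^*=t_{j+1}$.

\emph{Step 3: the next phase.}
At time $t_{j+1}$ an edge of colour $j-1$ is empty, so $x=1+O(\delta)$. Let
$z_{j+1}$ be the largest length of colour $j$ at that time. Then
\[
z_{j+1}=(1.1+O(\delta))z,\qquad
\rho t_{j+1}\le(2.1+O(\delta))z\le2z_{j+1}.
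\]
Property (a) for $j+1$ follows from Lemma~\ref{lem:sync} for the colours $j$
and $j+2$, and from \eqref{low} for the colour $j+1$. A hub of class $j$
meets $20$ edges of colour $j$, so its workload is at least
$20(1-19\delta)z_{j+1}\ge19.9z_{j+1}$. For the classes $j-1=j+2$ and $j+1$,
Condition A2 gives the lower bounds
\[
(19.9-\delta)z\ge18z_{j+1}\qquad\mbox{and}\qquad(18-\delta)z\ge16.3z_{j+1},
\]
because $18\cdot1.1=19.8$ and $16.3\cdot1.1=17.93$. This proves (b) for $j+1$
and completes the induction.

Since $t_j\to\infty$, we have $\sigma=\infty$. There are $3200$ edges of each
colour, so on $[t_j,t_{j+1}]$ formula \eqref{lengths} gives
$\sum_eq_e(t)\ge3200(1-O(\delta))z_j\ge3.2z_j\ge z_0+\rho t$.
\qed

\section{Instability of an input-queued switch under size-first policies}

\subsection{The switch and its traffic}

The construction has one parameter, a small number $\eta>0$. We put
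$\rho=\eta^2$.

\medskip
{\bf Ports.} The hubs of $G$ are ports of the switch. Each hub $w$ has four
further ports attached to it: $w_1$ and $w_2$ on the side opposite to $w$, and
$\bar w_1$ and $\bar w_2$ on the same side as $w$. This makes $1200$ inputs
and $1200$ outputs. If $N>1200$, the remaining ports receive no traffic.

\medskip
{\bf Queues.} Only the following queues receive packets:
\begin{itemize}
\item the \emph{main} queues, which are the edges of $G$;
\item the \emph{reserve} queues $ww_1$ and $ww_2$, for every hub $w$;
\item the \emph{auxiliary} queues $w_1\bar w_1$ and $w_2\bar w_2$, for every
hub $w$, and $v_1u_1$, for every output hub $v$ and input hub $u$.
\end{itemize}

{\bf Tests.} Let $e_k=u^kv^k$, $k=1,\ldots,m$, be main queues in different
blocks, where $u^k$ is the input hub. They determine the path
\begin{equation}\label{path}
\bar u^1_1,\quad u^1_1,\,u^1,\,v^1,\,v^1_1,\quad u^2_1,\,u^2,\,v^2,\,v^2_1,
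\quad\ldots,\quad u^m_1,\,u^m,\,v^m,\,v^m_1,\quad\bar v^m_1
\end{equation}
on $4m+2$ ports. Its unique perfect matching consists of $e_1,\ldots,e_m$ and
$m+1$ auxiliary queues. Its other edges are reserve queues. The \emph{test of
$e_1$ with targets $e_2,\ldots,e_m$} is the arrival pattern that brings one
packet to each of the following queues:
\begin{itemize}
\item $ww_1$, for every hub $w$ of $G$;
\item $w_2\bar w_2$, for each of the $2m$ hubs $w$ on the path;
\item every edge of the perfect matching of the path except $e_1$.
\end{itemize}
The $3m+1$ auxiliary queues in this list have no ports in common.

\medskip
{\bf Arrivals.} In each slot, independently of the past, exactly one of the
following patterns is chosen.
\begin{itemize}
\item For each main queue $e$, with probability $3\rho$: the test of $e$ with
no targets ($m=1$).
\item For each main queue $e$, with probability $7\rho$: a test of $e$ with
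three targets ($m=4$). If $e$ has colour $i$, one target is drawn uniformly
from the edges of colour $i-1$ in each of the other three blocks. The targets
are listed in a fixed order of the blocks.
\item Pattern $R$, with probability $\eta^3$: each main queue and each reserve
queue receives a packet with probability $1/2$, independently.
\item Pattern $O$, with probability $p_O=840\rho+21\eta^3$: nothing arrives.
\item Pattern $P_1$, with probability $\eta$: each queue $ww_1$ receives a
packet.
\item Pattern $P_2$, with the remaining probability: each queue $ww_2$
receives a packet.
\end{itemize}
We call $P_1$ and $P_2$ \emph{plain}. The other patterns have total
probability $p=96840\rho+22\eta^3\le10^5\eta^2$. We always take $\eta$ so
small that $p\le\eta\le0.1$.

\begin{theorem}\label{th:main}
For all sufficiently small $\eta$ this traffic is admissible, and there is
$c_0>0$ with the following property. For every size-first policy and every
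initial state, $|Q(t)|\to\infty$ a.s., and
\begin{equation}\label{linear}
\PP\Bigl(\liminf_{t\to\infty}|Q(t)|/t\ge\rho\Bigr)\ge c_0\,p_O^{|Q(0)|}.
\end{equation}
In particular, MWM-$0^+$ is not throughput optimal.
\end{theorem}

In the next statement, ties under MaxWeight-$\alpha$ are broken by any fixed,
possibly randomised, rule that depends only on the current queue lengths.

\begin{cor}\label{cor:alpha}
For the traffic of Theorem~\ref{th:main} there is $c>0$ such that, for all
$\alpha>0$, any stationary distribution $\pi_\alpha$ of $Q(t)$ under
MaxWeight-$\alpha$ satisfies
\[
\pi_\alpha\bigl(|Q|\le c/\alpha\bigr)\le c_0^{-1}e^{-c/\alpha}.
\]
\end{cor}

By Little's law, the mean delay in this fixed system tends to infinity as
$\alpha\downarrow0$. This is opposite to the trend conjectured in \cite{KM}.

\begin{remark}
The following informal picture may help in reading the proof. A hub has load
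just below one, so it loses workload very slowly. It gains workload when it
idles. While the edges of colour $j$ grow, the hubs of class $j$ exhaust their
reserves. They then idle in slots with pattern $O$, because their neighbours
prefer their own, longer, reserve queues. In the next phase the tests force
the service of these edges, and the newly gained workload moves into the
reserves.
\end{remark}

We prove the theorem and the corollary in Subsection~\ref{sub:proofs}, after
three lemmas. In the lemmas, all queues other than the main, reserve and
auxiliary ones are empty, and the policy is size-first. All matchings consist
of queues that are non-empty after the arrivals of the slot in question.

\subsection{The schedule in a single slot}

A reserve queue meets one hub and a main queue meets two. Hence a matching
$M$ with $a$ auxiliary queues and $b$ main queues satisfies
\begin{equation}\label{count}
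|M|\le H+a-b .
\end{equation}
Let $Z$ be the number of packets in the auxiliary queues, and let
$d_w=Q_{ww_2}-Q_{ww_1}$. Our Lyapunov function for the fast component is
\[
\Phi(Q)=(2H+1)Z+\sum_w(d_w-1)^+ .
\]
A state is \emph{tidy} if $\Phi=0$. In one slot, $\Phi$ changes by at most an
absolute constant $K$.

\begin{lemma}\label{lem:plain}
\emph{(i)} Suppose that in some slot every hub has a non-empty reserve queue
after the arrivals, and that no auxiliary queue is served. Then no main queue
is served, and every hub serves a longest of its two reserve queues.

\emph{(ii)} A plain pattern never increases $\Phi$. For every untidy state,
one of the two plain patterns decreases $\Phi$ by at least one, whichever
matching the policy chooses.
\end{lemma}

\noindent{\sc Proof.}
(i) There is a matching of $H$ reserve queues. By \eqref{count}, the chosen
matching also consists of $H$ reserve queues. If it contained the strictly
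shorter reserve queue of a hub, exchanging that queue for the longer one would
give a dominating matching.

(ii) Consider a plain slot. Each $d_w$ changes by at most $2$. If an auxiliary
queue is served, then $Z$ decreases, and so $\Phi$ decreases by at least one.

If no auxiliary queue is served, part (i) applies. A hub with $d_w\le1$ then
still has $d_w\le1$ after the slot. A value $d_w\ge2$ is unchanged by $P_2$
and is reduced by $2$ by $P_1$. So $\Phi$ does not increase, and $P_1$
decreases it if $Z=0<\Phi$.

Finally, let $Z>0$ and take a non-empty auxiliary queue. Together with all
the queues $ww_1$, or with all the queues $ww_2$, it forms a set of $H+1$
disjoint queues. Under the corresponding plain pattern these are all
non-empty, so \eqref{count} forces the service of an auxiliary queue.
\qed

\medskip
From now on, $q_e(t)=Q_e(t)$ for a main queue $e$, and
$r_w(t)=Q_{ww_1}(t)+Q_{ww_2}(t)$. This gives a meaning to the notation of
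Section~2.

\begin{lemma}\label{lem:test}
Suppose that $Q(t-1)$ is tidy and that time $t-1$ is safe.

\emph{(i)} If slot $t$ has pattern $O$, no main queue is served in it.

\emph{(ii)} Let slot $t$ be a test of $e_1$ with targets $e_2,\ldots,e_m$. If
$q_{e_1}(t-1)>0$, the main queues served are exactly $e_1,\ldots,e_m$. If
$q_{e_1}(t-1)=0$, no main queue is served.

\emph{(iii)} If slot $t$ is a test and slot $t+1$ has pattern $P_2$, then no
main queue is served in slot $t+1$, and $Z=0$ at its end.
\end{lemma}

\noindent{\sc Proof.}
Let $M$ be the matching chosen in slot $t$. Since time $t-1$ is safe, each
main queue $e$ has an end whose longer reserve queue is strictly longer than
$e$ after the arrivals. Call this end the \emph{guard} of $e$.

Under pattern $O$ all auxiliary queues are empty. A main queue in $M$ could
therefore be exchanged for the longer reserve queue of its guard, which would
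give a dominating matching. This proves (i).

Now consider a test. Let $U$ consist of the $H-2m$ hubs off the path
\eqref{path} and the ports $w_2$ of the $2m$ hubs on it, so that $|U|=H$.
Since $e_1,\ldots,e_m$ lie in different blocks, they are the only main queues
with both ends on the path. It follows that every non-empty queue either meets
$U$ or is an edge of the path.

\emph{Case 1: $e_1$ is non-empty.}
Take the perfect matching of the path, the queues $w_2\bar w_2$ for the hubs
on the path, and the queues $ww_1$ for the other hubs. This is a matching of
size $H+2m+1$. At most $H$ edges of $M$ meet $U$, and at most $2m+1$ lie on
the path. So $M$ contains the perfect matching of the path, together with $H$
further edges, each of which meets $U$ exactly once.

None of these further edges is a main queue, since it would have both ends off
the path and so meet $U$ twice. This proves (ii) in this case. For a hub $w$
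on the path, the port $w_2$ is covered by $M$, and necessarily by
$w_2\bar w_2$. So all auxiliary packets leave in slot $t$, and (iii) follows
from Lemma~\ref{lem:plain}(i).

\emph{Case 2: $e_1$ is empty.}
Now at most $2m$ edges of $M$ lie on the path. The maximum size is thus
$H+2m$, and it is attained by
\[
M_0=\{ww_1:\ w\mbox{ a hub}\}\cup\{w_2\bar w_2:\ w\mbox{ a hub on the path}\}.
\]
The state was tidy, and the test brought a packet to every $ww_1$ and to no
$ww_2$. Hence $ww_1$ is a longest reserve queue at every hub $w$.

Map each reserve queue of $M$ to the queue $ww_1$ at the same hub, and each
main queue of $M$ to the queue $ww_1$ at its guard. This map is injective
because $M$ is a matching. Extend it in any way to a bijection $M\to M_0$.
The auxiliary queues of $M$ have length one, so the bijection decreases no
length, and it strictly increases the length of every main queue. As $M$ is
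not dominated, it contains no main queue. This proves (ii).

For (iii), note that $M$ covers $U$, since $|M|=H+2m$. Suppose that a packet
remains in $w_2\bar w_2$ after slot $t$. Then $ww_2\in M$, so $ww_1$ was not
served and is still non-empty. The port $w_1$ is covered by $M$, because
otherwise $ww_2$ could be replaced by the two queues $ww_1$ and $w_2\bar w_2$.
So the only auxiliary packet at $w_1$ has left.

In slot $t+1$, choose $ww_1$ at every such hub, and at every other hub choose
$ww_2$, which has just received a packet. These $H$ queues share no port with
a non-empty auxiliary queue. The non-empty auxiliary queues are pairwise
disjoint and have length one. By \eqref{count}, a maximum-size matching
contains all of them and no main queue.
\qed

\subsection{Averaging, and proofs of the main results}\label{sub:proofs}

Let $\F_t$ be the history up to the end of slot $t$, including the random
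choices of the policy. Let $\delta$ be the constant of
Theorem~\ref{th:growth}.

\begin{lemma}\label{lem:average}
For all sufficiently small $\eta$ the traffic is admissible, and there is an
integer $z_0\ge4/\delta$ with the following property. For every size-first
policy and every tidy initial state satisfying A1, Conditions A2 and A3 hold
with probability at least $1/2$.
\end{lemma}

\noindent{\sc Proof.}
\emph{Loads.} A given main queue is a target in a test of a given parent with
probability $7\rho/800$. It has $2400$ parents, so it is a target with
probability $21\rho$. The $40$ main queues at a hub therefore receive
$840\rho+20\eta^3$ packets per slot on average. The two reserve queues
together receive one packet on average under every pattern except $O$. The
load of a hub is thus
\[
840\rho+20\eta^3+1-p_O=1-\eta^3 .
\]
The ports $w_2$, $\bar w_1$ and $\bar w_2$ receive at most one packet per
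slot, and none under $O$. A port $w_1$ receives at most two packets per slot,
and none under $P_2$, so its load is at most $2(\eta+p)<1$. The traffic is
admissible.

\emph{Ideal increments.} For a main queue $e$, put $\xi_e(s)=-1$ if slot $s$
is a test of $e$ and $q_e(s-1)>0$. Put $\xi_e(s)=1$ if slot $s$ is a test of
some $f$ with $q_f(s-1)=0$ and $e$ is one of its targets. Otherwise put
$\xi_e(s)=0$. Then
\begin{equation}\label{mean}
\sum_{s=1}^t\EE\bigl(\xi_e(s)\mid\F_{s-1}\bigr)=-10\rho t+10I_e(t)+21J_e(t).
\end{equation}

We apply Lemma~\ref{lem:azuma} of the Appendix, with $\kappa=\eta^3$, to the
sequences $\xi_e(s)$, to the numbers of arrivals at the hubs, to the
increments of $\Phi(Q(s))$, and to the indicators of these four events:
\begin{itemize}
\item slot $s$ is not plain;
\item slot $s$ has pattern $R$;
\item slot $s$ is not plain and $Q(s-1)$ is untidy;
\item $s\ge2$, slot $s-1$ is not plain, and slot $s$ does not have pattern
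$P_2$.
\end{itemize}
We obtain $B\ge1$, depending only on $\eta$, and an event of probability at
least $1/2$ on which, for all $t$, the sum of each sequence up to time $t$
differs from the sum of its conditional means by at most
\[
\beta(t)=\eta^3t+B.
\]
We work on this event. The letter $C$ denotes absolute constants, which in
particular do not depend on $\eta$.

\emph{Bad slots.} Let $n(t)$ be the number of slots $s\le t$ with $Q(s-1)$
untidy. By Lemma~\ref{lem:plain}(ii),
\[
\EE\bigl(\Phi(Q(s))-\Phi(Q(s-1))\mid\F_{s-1}\bigr)
\le Kp-\eta\,\I\{Q(s-1)\mbox{ is untidy}\}.
\]
Since $\Phi(Q(0))=0\le\Phi(Q(t))$, this gives
$\eta\,n(t)\le Kpt+\beta(t)$.

Call a non-plain slot \emph{bad} if it has pattern $R$, or starts from an
untidy state, or is not followed by $P_2$. Call it \emph{good} otherwise.
Counting the three causes separately, and using $p\le10^5\eta^2$, we see that
the number of bad slots up to time $t$ is at most
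\begin{equation}\label{bad}
\bigl[\eta^3t+\beta(t)\bigr]+\bigl[p\,n(t)+\beta(t)\bigr]
+\bigl[(\eta+p)(pt+\beta(t))+\beta(t+1)\bigr]\le C\beta(t).
\end{equation}

\emph{True increments.} Let $t\le\sigma$, so that the times $0,\ldots,t-1$ are
safe. In a good slot $s\le t$, Lemma~\ref{lem:test}(i),(ii) shows that
\begin{equation}\label{exact}
q_e(s)-q_e(s-1)=\xi_e(s)\qquad\mbox{for all main queues }e.
\end{equation}
In a plain slot, \eqref{exact} can fail only if a main queue is served. By
Lemma~\ref{lem:plain}(i), an auxiliary packet then leaves in the same slot. By
Lemma~\ref{lem:test}(iii), this packet did not arrive in a good test. A test
brings at most $13$ auxiliary packets. So the number of slots $s\le t$ in
which \eqref{exact} fails is at most $14$ times the number of bad slots up to
time $t$. In each of them, the two sides of \eqref{exact} differ by at most
$2$. With \eqref{mean} and \eqref{bad}, this shows that the left-hand side of
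\eqref{drift} is at most $C_1\beta(t)$, for an absolute constant $C_1\ge3$.

A hub serves at most one packet per slot. Hence, for all $s\le t$,
\[
W_w(t)-W_w(s)\ge(1-\eta^3)(t-s)-2\beta(t)-(t-s)\ge-3\beta(t).
\]
Finally, $\beta(t)=\eta\rho t+B$. Take $\eta\le\delta/(4C_1)$, and then
$z_0\ge4C_1B/\delta$. Then $C_1\beta(t)\le\theta(t)$ for all $t$, so A2 and A3
hold.
\qed

\medskip
\noindent{\sc Proof of Theorem~\ref{th:main}.}
Fix $\eta$ and $z_0$ as in Lemma~\ref{lem:average}. First let $Q(0)=0$.
Because of pattern $R$, the following event has a positive probability, which
we denote by $2c_0$: each of the first $20z_0$ slots brings a packet to every
reserve queue, the first $z_0$ of them also bring a packet to every main queue
of colour $2$, and nothing else arrives in these slots.

On this event, by Lemma~\ref{lem:plain}(i), every hub serves a longest reserve
queue in each of these slots, and nothing else is served. Thus $|d_w|\le1$
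throughout, and the state at time $20z_0$ is tidy and satisfies A1. Given the
history up to that time, the continuation of the policy is again size-first.
Lemma~\ref{lem:average} and Theorem~\ref{th:growth} now give
\begin{equation}\label{escape}
\PP\Bigl(Q(t)\ne0\mbox{ for all }t\ge1,\ \
\liminf_{t\to\infty}|Q(t)|/t\ge\rho\Bigr)\ge c_0 .
\end{equation}
A non-empty switch serves at least one packet per slot. So $|Q(0)|$
consecutive patterns $O$ empty the switch from any initial state, and
\eqref{linear} follows.

Let $D$ be the event that $|Q(t)|\to\infty$. Applying \eqref{linear} from time
$t$ onwards, we get $\PP(D\mid\F_t)\ge c_0\,p_O^{|Q(t)|}$. By L\'evy's
zero--one law, the left-hand side tends to zero a.s.\ on the complement of
$D$. The right-hand side does not tend to zero on that complement. Hence
$\PP(D)=1$.
\qed

\medskip
\noindent{\sc Proof of Corollary~\ref{cor:alpha}.}
Let $h=(1+1/N)^{1/\alpha}$ and start MaxWeight-$\alpha$ from the empty state.
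In a slot $t<h$, every non-empty queue has length at most $t$, and so has
weight in $[1,1+1/N)$. A matching of $k$ non-empty queues then has weight in
$[k,k+1)$. The policy therefore chooses a matching of maximum size, and this
matching is not dominated.

So the policy that follows MaxWeight-$\alpha$ in the slots $t<h$, and
MWM-$0^+$ afterwards, is size-first when started from the empty state. By
\eqref{escape}, the return time to the empty state under MaxWeight-$\alpha$
has mean at least $c_0h$. Kac's formula gives $\pi_\alpha(0)\le1/(c_0h)$.

On the other hand, for any integer $b\ge0$, stationarity and $b$ consecutive
patterns $O$ give $\pi_\alpha(0)\ge p_O^{\,b}\,\pi_\alpha(|Q|\le b)$. The claim
follows with $b=\lfloor c/\alpha\rfloor$ and
\[
c=\frac{\log(1+1/N)}{1+\log(1/p_O)}.
\]
\qed

\section*{Appendix}

\begin{lemma}\label{lem:azuma}
For all $n$, $L$ and $\kappa>0$ there is $B\ge1$ with the following property.
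If $\zeta_1(s),\ldots,\zeta_n(s)$, $s\ge1$, are adapted to a filtration
$(\F_s)$ and bounded by $L$ in absolute value, then with probability at least
$1/2$,
\[
\Bigl|\sum_{s=1}^t\bigl(\zeta_k(s)-\EE(\zeta_k(s)\mid\F_{s-1})\bigr)\Bigr|
\le\kappa t+B\qquad\mbox{for all }k\le n\mbox{ and }t\ge1 .
\]
\end{lemma}

\noindent{\sc Proof.}
The sums are martingales with increments bounded by $2L$. By the
Azuma--Hoeffding inequality, the bound fails for given $k$ and $t$ with
probability at most
\[
2\exp\Bigl(-\frac{(\kappa t+B)^2}{8L^2t}\Bigr)
\le2\exp\Bigl(-\frac{\kappa^2t}{8L^2}\Bigr)
\exp\Bigl(-\frac{\kappa B}{4L^2}\Bigr).
\]
The sum over $k$ and $t$ is at most $1/2$ when $B$ is large enough.
\qed

\end{document}
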